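\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{\bf One-point random attractors for stochastic porous media equations with arbitrarily degenerate noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
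We study the random attractor of stochastic generalized porous media equations whose nonlinearity is merely monotone and may have flat pieces, as in the two-phase Stefan problem. Under a mild condition on the nonlinearity at infinity we prove, on any bounded domain in any dimension, that the attractor is a single random point if and only if the additive noise is non-zero or the nonlinearity has only one zero. In particular, one Brownian motion acting in an arbitrarily small ball is enough. Without the condition at infinity the attractor is still a point for every nonlinearity with only one zero and, for all other nonlinearities, for every noise outside an explicit exceptional class.
\end{abstract}

\noindent{\bf 2020 Mathematics Subject Classification}: Primary: 37L55, 60H15, Secondary: 35B41, 35B60, 76S05.

\noindent{\bf Key words}: Stochastic porous medium equation, Stefan problem, Random attractor, Synchronization by noise, Unique continuation.

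\setcounter{section}{-1}
\section{Introduction}

Random attractors for the equation
\begin{equation}\label{spme}
dX_t=\Delta\Phi(X_t)\,dt+Q\,dW_t
\end{equation}
on a bounded domain $\Lambda\subset\R^d$, with Dirichlet boundary conditions, were first constructed by Beyn, Gess, Lescot and R\"ockner \cite{BGLR}. They needed spatially regular noise and a reinforced form of monotonicity of $\Phi$. After the extension in \cite{GLR}, Gess \cite{G} settled the existence question: an attractor exists under the standard conditions (A1)--(A3) of Section \ref{sec:frame}, for every $H^{-1}$-valued Wiener process. Much less is known about its structure. In \cite{BGLR,GLR,G} the attractor of \eqref{spme} is shown to be a single point when the drift is strongly monotone, for instance when
\begin{equation}\label{strong}
(\Phi(r)-\Phi(s))(r-s)\ge\kappa|r-s|^{p+1},\qquad r,s\in\R,
\end{equation}
with $\kappa>0$. The noise plays no role in that argument. If $\Phi$ vanishes on an interval, as it does in the Stefan problem, then \eqref{strong} fails and the equation without noise has an infinite dimensional set of equilibria.

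The closest results we know of in which Gaussian noise overcomes such a degeneracy require it to act everywhere in $\Lambda$. Neu\ss\ \cite{Ne} proves uniqueness of the invariant measure for $d=1$ and the discontinuous function $\Phi(s)=s1_{\{|s|>1\}}$, provided the range of $Q$ contains a function larger than $1$ almost everywhere. Flandoli, Gess and Scheutzow \cite{FGS} prove that any two trajectories approach each other in probability for the drift $\Delta(|X|^{m-1}X)+X$ and $d\le4$. They assume a mixing property which is known for non-degenerate noise. These two drifts lie just outside the class considered here. For invariant measures of stochastic Stefan problems see also \cite{BDP} and, for jump noise, \cite{GSZZ}.

In this paper we show that neither strong monotonicity nor non-degeneracy of the noise is needed. Suppose for example that $\Phi(s)/|s|^p$ has limits as $s\to\pm\infty$. Then our main result, Theorem \ref{thm:main}, states that
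\begin{equation}\label{iff}
\text{the random attractor is a single point}\iff Q\ne0\ \text{ or }\ \Phi^{-1}(0)=\{0\}.
\end{equation}
Nothing is assumed about the dimension, the boundary of $\Lambda$ or the flat pieces of $\Phi$. The noise is any $H^{-1}$-valued Wiener process, with no condition on its rank, size, sign or support. The theorem also gives a one-point attractor for \emph{every} $\Phi$ satisfying (A1)--(A3) if $\Phi^{-1}(0)=\{0\}$ or if the noise satisfies a weak condition, which a single non-negative bump function does. As consequences we obtain almost sure synchronization of bounded sets and uniqueness of the invariant measure.

Section \ref{sec:frame} contains the hypotheses and the results we quote. In Section \ref{sec:rigid} we show that an attractor with more than one point produces two solutions whose difference is constant in time, and that this persists when the noise is replaced by a deterministic control. Comparison with deterministic dynamics is also the strategy of \cite{GT,Ne}. In Section \ref{sec:frozen} we deduce that there is a set of positive measure on which $\Phi(u)$ vanishes whatever control is applied. Very large controls only see the behaviour of $\Phi$ at infinity. In Section \ref{sec:ucp} we prove that the corresponding limit equations admit no such set, by reduction to elliptic unique continuation. The main theorem is proved in Section \ref{sec:main}. Section \ref{sec:rem} describes the case in which we do not know whether \eqref{iff} holds.

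\section{Basic notions and hypotheses}\label{sec:frame}

Let $\Lambda\subset\R^d$, $d\ge1$, be bounded, open and connected. Throughout, $\Phi:\R\to\R$ is continuous, $\Phi(0)=0$, and there are $p\ge1$, $a>0$ and $c,c_1,c_2\ge0$ such that for all $r,s\in\R$:
\begin{enumerate}
\item[(A1)] $(\Phi(r)-\Phi(s))(r-s)\ge0$,
\item[(A2)] $\Phi(s)s\ge a|s|^{p+1}-c$,
\item[(A3)] $|\Phi(s)|\le c_1|s|^p+c_2$.
\end{enumerate}
In particular $\Phi^{-1}(0)$ is a compact interval, possibly equal to $\{0\}$.

We write $\langle f,g\rangle=\int_\Lambda fg\,d\xi$ and $\|\cdot\|_q$ for the $L^q$-norm. Pointwise statements about functions on $\Lambda$, such as ``$f=0$ on $E$'', are meant almost everywhere. Let $V=L^{p+1}(\Lambda)$ and $H=H^1_0(\Lambda)^*$, and let
\[
G=(-\Delta)^{-1}:H\to H_0^1(\Lambda),\qquad \|x\|_H=\|\nabla Gx\|_2 .
\]
Then $(x,v)_H=\langle Gx,v\rangle$ for $v\in V$, and the embedding $V\subset H$ is dense and compact. For measurable $E\subset\Lambda$ the subspace $\{x\in H: Gx=0\text{ on }E\}$ is closed.

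Let $W$ be a cylindrical Wiener process on a separable Hilbert space $U$ with orthonormal basis $(e_j)$, and let $(\F_t)$ be its filtration. Let $Q:U\to H$ be Hilbert--Schmidt and put
\[
\sigma=\|Q\|_{HS},\qquad N=\overline{Q(U)}\subset H .
\]
By \cite[Theorem 4.2.4, Proposition 4.3.5]{PR}, for each $x\in H$ equation \eqref{spme} has a unique variational solution $X^x$ with $X_0^x=x$. It is a Markov process with paths in $C([0,\infty);H)\cap L^{p+1}_{loc}([0,\infty);V)$. It\^o's formula \cite[Theorem 4.2.5]{PR} gives
\begin{equation}\label{energy}
\|X^x_t-X^y_t\|_H^2+2\int_0^t\langle\Phi(X^x_r)-\Phi(X^y_r),X^x_r-X^y_r\rangle\,dr=\|x-y\|_H^2 .
\end{equation}

The same theory applies to the deterministic equation
\begin{equation}\label{det}
\dot u=\Delta\Psi(u)+f .
\end{equation}
Here $f$ is an $H$-valued \emph{control}, by which we mean a locally bounded measurable function of time. The nonlinearity $\Psi=\Psi(\xi,s)$ may depend measurably on $\xi\in\Lambda$, provided it satisfies the assumptions on $\Phi$ uniformly in $\xi$. Equation \eqref{det} means that
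\begin{equation}\label{detG}
Gu(t)=Gu(s)-\int_s^t\Psi(u(r))\,dr+\int_s^tGf(r)\,dr\quad\text{in }L^{\frac{p+1}{p}}(\Lambda).
\end{equation}

When $\Phi^{-1}(0)\neq\{0\}$ we need one of the two following hypotheses. The first concerns only $\Phi$, the second only $Q$.

\begin{hypothesis}\label{hyp:Phi}
There are $1\le R_n\to\infty$ such that $R_n^{-p}\Phi(R_ns)\to\Psi(s)$ for all $s\in\R$, where
\begin{enumerate}[(a)]
\item if $p>1$: $\Psi(s)=a_+(s^+)^p-a_-(s^-)^p$ with $a_\pm>0$;
\item if $p=1$: $\Psi$ is bi-Lipschitz.
\end{enumerate}
\end{hypothesis}

\begin{example}
Hypothesis \ref{hyp:Phi} does not restrict $\Phi$ on bounded intervals. It holds whenever $\Phi(s)/|s|^p$ has limits at $\pm\infty$. This covers the Stefan problem, $\Phi(s)=a_+(s-1)^+-a_-s^-$. It also covers
\[
\Phi(s)=\operatorname{sgn}(s)\big((|s|-\delta)^+\big)^3\quad\text{and}\quad\Phi(s)=\int_0^se^{-1/|r|}\,dr,
\]
the two examples which \cite[Section 5]{BGLR} lists as violating \eqref{strong}. By the Arzel\`a--Ascoli theorem it holds for every $\Phi$ at bounded distance from a bi-Lipschitz function.
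\end{example}

\begin{hypothesis}\label{hyp:Q}
At least one of the following holds:
\begin{enumerate}[(a)]
\item the set $\bigcap_j\{GQe_j=0\}$ has Lebesgue measure zero;
\item there is $\psi\in Q(U)\setminus\{0\}$ with $G\psi\ge0$.
\end{enumerate}
\end{hypothesis}

\begin{remark}\label{rmk:generic}
Let $0\le\psi_0\in L^2(\Lambda)$, $\psi_0\ne0$. By the strong maximum principle $G\psi_0>0$. Hence (a) holds if $\psi_0\in N$, and in particular if $Q$ has dense range. Moreover, for any $Q$ the sets $\{GQe_1+\varepsilon G\psi_0=0\}$, $\varepsilon\in\R$, are pairwise disjoint. So the rank one perturbation $Q+\varepsilon(\cdot,e_1)_U\psi_0$ satisfies (a) for all but countably many $\varepsilon$. On the other hand, Hypothesis \ref{hyp:Q} fails for $QW_t=\beta_t\Delta g$, where $\beta$ is a real Brownian motion and $g\in C_c^\infty(\Lambda)$ changes sign.
\end{remark}

Let $(\Omega,\F,\PP,(\theta_t)_{t\in\R})$ be the two-sided Wiener space with the Wiener shift. A continuous random dynamical system (RDS) is a jointly measurable family of continuous maps $\varphi(t,\omega):H\to H$ with $\varphi(0,\omega)=\mathrm{id}$ and $\varphi(t+s,\omega)=\varphi(t,\theta_s\omega)\circ\varphi(s,\omega)$.

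\begin{definition}[cf.\ \cite{CF}]
A random attractor for $\varphi$ is a non-empty compact random set $A$ such that, almost surely, $\varphi(t,\omega)A(\omega)=A(\theta_t\omega)$ for all $t\geq0$ and
\[
\lim_{t\to\infty}\ \sup_{x\in B}\ \dist\big(\varphi(t,\theta_{-t}\omega)x,A(\omega)\big)=0\quad\text{for all bounded }B\subset H .
\]
\end{definition}

We rely on three known results. The first is the existence theorem.

\begin{proposition}[{\cite[Section 2]{G}}]\label{prop:gess}
Under (A1)--(A3) there is a continuous RDS $\varphi$ such that, for each $x\in H$, the process $\varphi(t,\cdot)x$ is indistinguishable from $X^x_t$. It has a random attractor $A$.
\end{proposition}

By \eqref{energy} and separability, almost surely the function $t\mapsto\|\varphi(t,\omega)x-\varphi(t,\omega)y\|_H$ is non-increasing for all $x,y\in H$.

The second concerns the contraction semigroup $T_t$ of $\dot u=\Delta\Phi(u)$. Put
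\[
J(x)=\int_\Lambda\int_0^{x(\xi)}\Phi(s)\,ds\,d\xi\quad\text{for }x\in V,\qquad J=\infty\text{ on }H\setminus V .
\]
The functional $J$ is convex and non-negative. Its sublevel sets are bounded in $V$ and compact in $H$. Its subdifferential in $H$ is $\partial J(x)=-\Delta\Phi(x)$, with domain $\{x\in V:\Phi(x)\in H^1_0(\Lambda)\}$. Since $J$ grows superlinearly, $\partial J$ is onto.

\begin{proposition}[{\cite[Th\'eor\`emes 3.1, 3.2, 3.6, 3.11]{B}}]\label{prop:brezis}
Let $x\in H$ and $u(t)=T_tx$.
\begin{enumerate}[(i)]
\item The map $u$ is locally Lipschitz on $(0,\infty)$. For every $t>0$ we have $u(t)\in V$ and $\Phi(u(t))\in H_0^1(\Lambda)$, the right derivative of $u$ is $\Delta\Phi(u(t))$, and
\[
\|\nabla\Phi(u(t))\|_2\le\|x\|_H/t,\qquad J(u(t))\le\|x\|_H^2/t .
\]
\item If $x\in V$, then $u$ and $J(u)$ are locally absolutely continuous on $[0,\infty)$ and $\frac d{dt}J(u)=-\|\dot u\|_H^2$ almost everywhere.
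\item For $\psi\in H$, every solution of $\dot v=\Delta\Phi(v)+\psi$ converges in $H$, as $t\to\infty$, to some $y\in V$ with $\Phi(y)=G\psi$.
\end{enumerate}
\end{proposition}

The third is unique continuation from sets of positive measure.

\begin{proposition}\label{prop:ucp}
Let $0\ne f\in H_0^1(\Lambda)$ be a weak solution of one of the equations
\begin{enumerate}[(i)]
\item $-\Delta f=\mu_+(f^+)^\gamma-\mu_-(f^-)^\gamma$, with $\mu_\pm>0$ and $0<\gamma<1$;
\item $-\Delta f=\rho f$, with $\rho\in L^\infty(\Lambda)$.
\end{enumerate}
Then $\{f=0\}$ has Lebesgue measure zero.
\end{proposition}

Part (i) follows from the theorem of Soave and Terracini \cite[Theorem 1.7]{ST} that the zero set of a non-trivial solution has Hausdorff dimension at most $d-1$; earlier results are in \cite{SW,Ru}. Part (ii) is due to de Figueiredo and Gossez \cite{dFG}, on the basis of strong unique continuation \cite{JK}. One passes from balls to $\Lambda$ by connectedness, and low dimensions are covered by adding dummy variables.

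\section{Rigid pairs and invariance under controls}\label{sec:rigid}

This section and the next use only (A1)--(A3). We first reduce the problem to pairs of solutions, in the spirit of the criterion of Newman \cite{New} for compact state spaces.

\begin{lemma}\label{lem:pair}
Suppose that $\PP(\diam A>0)>0$. Then there are $h\in H\setminus\{0\}$ and a non-empty closed set $M\subset H$ such that for all $x\in M$ and $t\ge0$
\begin{equation}\label{rigid}
X^x_t\in M\quad\text{and}\quad X^{x+h}_t=X^x_t+h\qquad\PP\text{-a.s.}
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{energy}, $\ell_t(x,y)=\E\|X^x_t-X^y_t\|_H$ decreases to a limit $\ell(x,y)$ as $t\to\infty$. The function $\ell$ is a pseudometric dominated by the norm. Hence
\[
q(x,y)=\|x-y\|_H-\ell(x,y)
\]
is continuous and non-negative. The Markov property of the pair $(X^x,X^y)$ gives $\E\,\ell(X_t^x,X_t^y)=\ell(x,y)$, that is,
\begin{equation}\label{q}
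\E\,q(X^x_t,X^y_t)=\ell_t(x,y)-\ell(x,y).
\end{equation}

Suppose $\ell\equiv0$. Then almost surely $\|\varphi(t,\omega)x-\varphi(t,\omega)y\|_H\to0$ for all $x,y$ in a countable dense set. The maps $\varphi(t,\omega)$ are non-expansive and $A(\omega)$ is compact, so
\[
\diam A(\theta_t\omega)=\diam\varphi(t,\omega)A(\omega)\to0 .
\]
Since $\theta_t$ preserves $\PP$, this gives $\diam A=0$ almost surely, contrary to our assumption.

Hence $\ell(x_0,y_0)>0$ for some $x_0,y_0$. Put $x_n=\varphi(n,\theta_{-n}\omega)x_0$ and $y_n=\varphi(n,\theta_{-n}\omega)y_0$. By \eqref{q}, $q(x_n,y_n)\to0$ almost surely along a subsequence. The variables $\|x_n-y_n\|_H$ are uniformly bounded, so along this subsequence Fatou's lemma gives
\[
\E\limsup\|x_n-y_n\|_H\ge\ell(x_0,y_0)>0 .
\]
Almost surely $x_n$ and $y_n$ approach the compact set $A(\omega)$. For a suitable $\omega$ we therefore find a limit point $(\bar x,\bar y)$ with $\bar x\ne\bar y$ and $q(\bar x,\bar y)=0$. Set
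\[
h=\bar y-\bar x,\qquad M=\{x\in H: q(x,x+h)=0\}.
\]

Let $x\in M$. Then $\|X^{x+h}_t-X_t^x\|_H=\|h\|_H$ almost surely. By \eqref{energy} and (A1), $\Phi(X^{x+h})=\Phi(X^x)$ almost everywhere on $(0,t)\times\Lambda$. Thus $X^{x+h}_t=X^x_t+h$. Now \eqref{q} gives $\E\,q(X^x_t,X^x_t+h)=0$, so $X_t^x\in M$ almost surely.
\end{proof}

Until the end of Section \ref{sec:frozen} we fix $h$ and $M$ as in Lemma \ref{lem:pair}. For a $U$-valued control $k$ let $X^k(t,s,x)$ and $u^k(t,s,x)$ be the solutions, starting from $x$ at time $s$, of
\[
dX=(\Delta\Phi(X)+Qk)\,dt+Q\,dW\qquad\text{and}\qquad\dot u=\Delta\Phi(u)+Qk .
\]
On bounded time intervals $W+\int k$ is a cylindrical Wiener process under an equivalent probability measure. So \eqref{rigid} and pathwise uniqueness imply, for $x\in M$ and $s\le t$,
\begin{equation}\label{rigidk}
X^k(t,s,x)\in M\quad\text{and}\quad X^k(t,s,x+h)=X^k(t,s,x)+h\qquad\PP\text{-a.s.}
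\end{equation}

\begin{lemma}\label{lem:shift}
$M+N=M$.
\end{lemma}

\begin{proof}
As $M$ is closed, it suffices to show that $x+\psi\in M$ for $x\in M$ and $\psi=Qe$, $e\in U$. Let $\tau>0$, $k\equiv e/\tau$ and $X_r=X^k(r,0,x)$. Choose $x',\psi'\in V$ and put
\[
v_r=x'+\tfrac r\tau\psi',\qquad m(r)=\E\|X_r-v_r\|_H^2,\qquad 0\le r\le\tau .
\]
By convexity, $\langle\Phi(X_r),v_r-X_r\rangle\le J(v_r)\le C':=J(x')+J(x'+\psi')$. It\^o's formula yields
\[
m'(r)\le2C'+\sigma^2+\tau^{-1}\big(m(r)+\|\psi-\psi'\|_H^2\big)\quad\text{for a.e. }r .
\]
By \eqref{rigidk} and Gronwall's lemma,
\[
\dist(x'+\psi',M)^2\le m(\tau)\le 3\big(\|x-x'\|_H^2+\|\psi-\psi'\|_H^2+(2C'+\sigma^2)\tau\big).
\]
Let first $\tau\to0$, and then $x'\to x$ and $\psi'\to\psi$ in $H$.
\end{proof}

The next statement is of the type of the Stroock--Varadhan support theorem \cite{SV}. Since $QW$ need not take values in $V$, we do not use continuity with respect to the driving path. Instead we subtract the noise increments at the points of a fine grid, which is allowed by Lemma \ref{lem:shift}.

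\begin{theorem}\label{thm:control}
For every $x\in M$, every control $k$ and every $t>0$,
\[
u^k(t,0,x)\in M\quad\text{and}\quad u^k(t,0,x+h)=u^k(t,0,x)+h .
\]
\end{theorem}

\begin{proof}
Let $n\in\N$, $\tau=t/n$, $t_i=i\tau$ and $Z_i=Q(W_{t_{i+1}}-W_{t_i})\in N$. For any $x\in H$ define
\[
Y_0=x,\qquad Y_{i+1}=X^k(t_{i+1},t_i,Y_i)-Z_i .
\]
Each $Y_i$ is $\F_{t_i}$-measurable. If $x\in M$, then \eqref{rigidk} and Lemma \ref{lem:shift} show inductively that almost surely $Y_i\in M$, and that the scheme started from $x+h$ equals $Y_i+h$. It is therefore enough to prove, for every $x\in H$, that $Y_n\to u^k(t,0,x)$ in $L^2(\Omega;H)$.

Write $u_r=u^k(r,0,x)$, and $X_r=X^k(r,t_i,Y_i)$ for $t_i\le r<t_{i+1}$. By It\^o's formula,
\begin{align*}
\E\|Y_{i+1}+Z_i-u_{t_{i+1}}\|_H^2={}&\E\|Y_i-u_{t_i}\|_H^2+\sigma^2\tau\\
&-2\E\int_{t_i}^{t_{i+1}}\langle\Phi(X_r)-\Phi(u_r),X_r-u_r\rangle\,dr .
\end{align*}
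We expand the left hand side, use $\E Z_i=0$ and $\E\|Z_i\|_H^2=\sigma^2\tau$, and sum over $i$:
\begin{equation}\label{sum}
\E\|Y_n-u_t\|_H^2+2\E\int_0^t\langle\Phi(X_r)-\Phi(u_r),X_r-u_r\rangle\,dr=-2\sum_{i<n}\E(Y_{i+1},Z_i)_H .
\end{equation}

Let $\bar Y_i=u^k(t_{i+1},t_i,Y_i)$. It\^o's formula and (A1) also give $\E\|Y_{i+1}+Z_i-\bar Y_i\|_H^2\le\sigma^2\tau$. Hence $\E\|Y_{i+1}-\bar Y_i\|_H^2\le4\sigma^2\tau$. As $\bar Y_i$ is independent of $Z_i$, for every bounded operator $L$ on $H$ we get
\begin{equation}\label{high}
\sum_{i<n}|\E(Y_{i+1},LZ_i)_H|=\sum_{i<n}|\E(Y_{i+1}-\bar Y_i,LZ_i)_H|\le2\sigma t\,\|LQ\|_{HS}.
\end{equation}
By (A2), (A3) and Young's inequality,
\[
(\Phi(r)-\Phi(s))(r-s)\ge\tfrac a2|r|^{p+1}-C(1+|s|^{p+1}),\qquad r,s\in\R .
\]
Together with \eqref{sum}, and \eqref{high} for $L=\mathrm{id}$, this shows that $X$ is bounded in $L^{p+1}(\Omega\times(0,t)\times\Lambda)$ uniformly in $n$. By (A3), $\Phi(X)$ is bounded in the dual space.

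Now let $\Pi$ be the $H$-orthogonal projection onto a finite dimensional subspace of $V$. By the equation, $GY_{i+1}+\int_{t_i}^{t_{i+1}}\Phi(X_r)\,dr$ is $\F_{t_i}$-measurable. Therefore
\[
\E(Y_{i+1},\Pi Z_i)_H=-\E\int_{t_i}^{t_{i+1}}\langle\Phi(X_r),\Pi Z_i\rangle\,dr ,
\]
and H\"older's inequality gives
\[
\sum_{i<n}|\E(Y_{i+1},\Pi Z_i)_H|\le C\big(t\,\E\|\Pi Z_0\|_{p+1}^{p+1}\big)^{\frac1{p+1}}\le C_\Pi\sqrt\tau ,
\]
with $C_\Pi$ independent of $n$. Using this in \eqref{sum}, together with \eqref{high} for $L=\mathrm{id}-\Pi$, we obtain
\[
\limsup_{n\to\infty}\E\|Y_n-u_t\|_H^2\le4\sigma t\,\|(\mathrm{id}-\Pi)Q\|_{HS}.
\]
Since $V$ is dense in $H$, the right hand side can be made arbitrarily small.
\end{proof}

\section{Existence of a frozen set}\label{sec:frozen}

The arguments of this section are deterministic. They show that no control has any effect on the set where $h\ne0$.

\begin{theorem}\label{thm:frozen}
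We have $h\in V$, so that $E=\{h\ne0\}$ has positive measure. Moreover:
\begin{enumerate}[(i)]
\item $\Phi(y)=0$ on $E$ for all $y\in M\cap V$, and $\Phi^{-1}(0)\ne\{0\}$;
\item $G\psi=0$ on $E$ for all $\psi\in N$;
\item $Gu^k(t,0,x)=Gx$ on $E$ for all $x\in M$, all controls $k$ and all $t\ge0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $y\in M$ and $t>0$. Theorem \ref{thm:control} with $k=0$ gives $T_ty\in M$ and $T_t(y+h)=T_ty+h$. By Proposition \ref{prop:brezis} (i), both $T_ty$ and $T_t(y+h)$ lie in $V$, so $h\in V$. Comparing right derivatives we find
\begin{equation}\label{same}
w(t):=\Phi(T_ty)=\Phi(T_ty+h)\in H_0^1(\Lambda).
\end{equation}

(i) Let $y\in M\cap V$. By \eqref{same}, on $E$ the function $w(t)$ only takes values which $\Phi$ attains on a non-degenerate interval. There are at most countably many such values. The gradient of a function in $H^1_{loc}$ vanishes almost everywhere on each of its level sets. Hence $w(t)$ belongs to the closed subspace $\{f\in H^1_0(\Lambda):\nabla f=0\text{ on }E\}$ for every $t>0$. The same is then true of
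\[
F=Gy-GT_ty=\lim_{s\downarrow0}\int_s^tw(r)\,dr .
\]
Since $\Delta F=T_ty-y\in L^2(\Lambda)$, we have $F\in H^2_{loc}(\Lambda)$. Applying the statement on level sets to each $\partial_iF$, we get $\Delta F=0$ on $E$. Thus $T_ty=y$ on $E$, and so $\Phi(y)=w(t)$ on $E$, for every $t>0$.

By Proposition \ref{prop:brezis} (i), $w(t)\to0$ in $H_0^1(\Lambda)$ as $t\to\infty$. Hence $\Phi(y)=0$ on $E$. Applying this to $T_1y$ and using \eqref{same}, we see that $\Phi(T_1y)=\Phi(T_1y+h)=0$ on $E$. So $\Phi$ has more than one zero.

(ii) Fix $x\in M$. For $\lambda>0$ let $y=x+\lambda\psi$, which lies in $M$ by Lemma \ref{lem:shift}. Since $T_ry\in M\cap V$ for all $r>0$, part (i) and \eqref{detG} give $GT_ty=Gy$ on $E$. For $t>\|y\|_H^2$ we have $J(T_ty)\le1$. Therefore $Gx+\lambda G\psi$ is bounded in $L^2(E)$ uniformly in $\lambda$, and $G\psi=0$ on $E$.

(iii) By Theorem \ref{thm:control}, $u^k(r,0,x)\in M\cap V$ for almost all $r$. By (i) and (ii), both integrals in \eqref{detG} vanish on $E$.
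\end{proof}

To transfer this information to other nonlinearities we use the following standard stability property.

\begin{lemma}\label{lem:stab}
Let $\Psi_n$ and $\Psi$ be as in \eqref{det}, with common constants in (A2) and (A3). Assume that $\Psi_n(\xi,\cdot)\to\Psi(\xi,\cdot)$ pointwise for almost every $\xi$. Let $u_n$ and $u$ solve the corresponding equations \eqref{det} with the same control $f$. If $u_n(0)\to u(0)$ in $H$, then $u_n(t)\to u(t)$ in $H$ for all $t\ge0$.
\end{lemma}

\begin{proof}
By (A2) and the energy identity, $u_n$ is bounded in $L^{p+1}((0,t)\times\Lambda)$. By monotonicity of $\Psi_n$,
\[
\|u_n(t)-u(t)\|_H^2\le\|u_n(0)-u(0)\|_H^2-2\int_0^t\langle\Psi_n(u)-\Psi(u),u_n-u\rangle\,dr .
\]
By (A3) and dominated convergence, $\Psi_n(u)\to\Psi(u)$ in $L^{\frac{p+1}p}((0,t)\times\Lambda)$.
\end{proof}

\section{Unique continuation for the limit equations}\label{sec:ucp}

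Here we treat the two kinds of limits $\Psi$ in Hypothesis \ref{hyp:Phi}. Fix a measurable set $E\subset\Lambda$ and $\psi\in H\setminus\{0\}$. We make no assumption on the sign of $\psi$ or of $G\psi$. In both cases we construct a non-trivial solution of an elliptic equation which vanishes on $E$.

The first proof uses the monotonicity of the Rayleigh quotient along homogeneous gradient flows, a well-known tool in the study of asymptotic profiles (cf.\ \cite{BH,BB}).

\begin{theorem}\label{thm:power}
Let $p>1$ and $\Psi(s)=a_+(s^+)^p-a_-(s^-)^p$ with $a_\pm>0$. Let $u$ solve $\dot u=\Delta\Psi(u)$, $u(0)=\psi$. If $Gu(t)=0$ on $E$ for all $t\ge0$, then $|E|=0$.
\end{theorem}

\begin{proof}
In this proof $T_t$ and $J$ denote the semigroup and the functional associated with $\Psi$. The set
\[
\mathcal C=\{y\in H: GT_ty=0\text{ on }E\text{ for all }t\ge0\}
\]
is closed and invariant under $T_t$. Since $T_t(\lambda y)=\lambda T_{\lambda^{p-1}t}\,y$, it is also invariant under multiplication by $\lambda>0$. It contains $T_t\psi$, which belongs to $V\setminus\{0\}$ for small $t>0$. The sublevel sets of $J$ are compact. Hence the scale invariant quotient
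\[
\mathcal R(y)=J(y)/\|y\|_H^{p+1}
\]
attains its minimum over $\mathcal C\setminus\{0\}$ at some $y_*\in V$.

Let $v(t)=T_ty_*$ and choose $\delta>0$ such that $v(t)\ne0$ for $t\in[0,\delta]$. We have $(v,\dot v)_H=-\langle\Psi(v),v\rangle=-(p+1)J(v)$. By Proposition \ref{prop:brezis} (ii), $\mathcal R(v)$ is absolutely continuous on $[0,\delta]$ and
\[
\frac d{dt}\mathcal R(v)=-\frac{\|v\|_H^2\|\dot v\|_H^2-(v,\dot v)_H^2}{\|v\|_H^{p+3}}\le0 .
\]
By minimality, $\mathcal R(v)$ is constant on $[0,\delta]$. So equality holds in the Cauchy--Schwarz inequality at almost every $t\in(0,\delta)$. At such a time,
\[
\Delta\Psi(v)=\dot v=-\mu v,\qquad\mu=(p+1)J(v)/\|v\|_H^2>0 .
\]
The function $f=Gv(t)$ is non-zero, vanishes on $E$ and satisfies $\Psi(v(t))=\mu f$. Thus
\[
-\Delta f=v(t)=(\mu/a_+)^{1/p}(f^+)^{1/p}-(\mu/a_-)^{1/p}(f^-)^{1/p},
\]
and Proposition \ref{prop:ucp} (i) gives $|E|=0$.
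\end{proof}

For $p=1$ homogeneity is not needed, because the control can be used to linearize the equation on larger and larger subsets of $\Lambda$. Fix $\kappa\in(0,1]$. Let $\mathcal B$ be the class of functions $\Psi(\xi,s)$, measurable in $\xi$, with $\Psi(\xi,0)=0$ and
\[
\kappa(r-s)\le\Psi(\xi,r)-\Psi(\xi,s)\le\kappa^{-1}(r-s),\qquad r\ge s .
\]
We say that $\Psi\in\mathcal B$ \emph{shields} $E$ if, for every real-valued control $\alpha$, the solution of
\begin{equation}\label{ctrl}
\dot u=\Delta\Psi(u)+\alpha(t)\psi
\end{equation}
with $u(0)=0$ satisfies $Gu(t)=0$ on $E$ for all $t\ge0$. By Lemma \ref{lem:stab} this property is preserved under pointwise limits in $\mathcal B$.

\begin{lemma}\label{lem:entire}
Let $\Psi\in\mathcal B$ shield $E$, and let $u$ solve \eqref{ctrl} on all of $\R$ for some control $\alpha$. If $\|u(s)\|_H$ grows at most polynomially as $s\to-\infty$, then $Gu(t)=0$ on $E$ for all $t\in\R$.
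\end{lemma}

\begin{proof}
Let $u_s$ be the solution with the same control which starts from $0$ at time $s\le t$. Then $Gu_s(t)=0$ on $E$. If $\lambda_1$ is the first Dirichlet eigenvalue of $\Lambda$, then $\|y\|_2^2\ge\lambda_1\|y\|_H^2$. So the energy identity gives
\[
\|u(t)-u_s(t)\|_H\le e^{-\kappa\lambda_1(t-s)}\|u(s)\|_H .
\]
Now let $s\to-\infty$.
\end{proof}

\begin{theorem}\label{thm:lip}
If some $\Psi\in\mathcal B$ which does not depend on $\xi$ shields $E$, then $|E|=0$.
\end{theorem}

\begin{proof}
Put $g_0=G\psi$. By induction on $n\ge0$ we construct functions $g_0,\dots,g_n\in H_0^1(\Lambda)$, a function $\Theta_n\in\mathcal B$ not depending on $\xi$, and a measurable function
\[
\rho:D_n\to[\kappa,\kappa^{-1}],\qquad D_n=\bigcup_{j<n}\{g_j\ne0\},
\]
such that
\begin{enumerate}[(I)]
\item $g_{j+1}=G(\rho g_j)$ for $j<n$, where $\rho g_j=0$ outside $D_n$;
\item the function $\Psi_n\in\mathcal B$ given by $\Psi_n(\xi,s)=s/\rho(\xi)$ for $\xi\in D_n$ and $\Psi_n(\xi,s)=\Theta_n(s)$ for $\xi\notin D_n$ shields $E$.
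\end{enumerate}
Each step extends $\rho$ without changing its earlier values. For $n=0$ we have $D_0=\emptyset$ and take $\Theta_0=\Psi$. Suppose that stage $n$ has been reached.

\medskip
\textbf{Step 1}: An explicit solution.

The set $S$ on which $\Theta_n$ is not differentiable is null, and so is $\Theta_n(S)$. By Fubini's theorem there is $\vartheta>0$ such that $\vartheta g_n\notin\Theta_n(S)$ almost everywhere on $\{g_n\ne0\}$. For $t\in\R$ put
\[
w(t)=\vartheta\sum_{j=0}^n\frac{(-t)^{n-j}}{(n-j)!}\,g_j,\qquad
\bar u(t)=\begin{cases}\rho\,w(t)&\text{on }D_n,\\ \Theta_n^{-1}(\vartheta g_n)&\text{on }\Lambda\setminus D_n.\end{cases}
\]
Outside $D_n$ we have $w(t)=\vartheta g_n$. Hence $\Psi_n(\bar u(t))=w(t)$ on all of $\Lambda$. By (I),
\begin{equation}\label{poly}
\frac{d}{dt}\bar u(t)=-\vartheta\sum_{j<n}\frac{(-t)^{n-j-1}}{(n-j-1)!}\,\rho g_j=\Delta w(t)+\vartheta\frac{(-t)^n}{n!}\,\psi .
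\end{equation}
Thus $\bar u$ is a solution of \eqref{ctrl} for $\Psi_n$ on $\R$, and it has polynomial growth. By Lemma \ref{lem:entire}, $G\bar u(t)=0$ on $E$ for all $t$. If $n\ge1$, then by \eqref{poly} the derivative of $G\bar u$ at $t=0$ is $-\vartheta g_n$. Therefore
\begin{equation}\label{gn}
g_n=0\ \text{ on }E\qquad\text{if }n\ge1 .
\end{equation}

\textbf{Step 2}: Linearization.

For $\delta>0$ let
\[
\Psi^\delta(\xi,s)=\delta^{-1}\big(\Psi_n(\xi,\bar u(t,\xi)+\delta s)-w(t,\xi)\big).
\]
This does not depend on $t$, because $\Psi_n$ is linear on $D_n$ and $\bar u$ is constant in time outside $D_n$. Clearly $\Psi^\delta\in\mathcal B$. Let $v$ solve \eqref{ctrl} for $\Psi^\delta$ with $v(0)=0$, and extend $v$ and its control by zero to $t<0$. Then $\bar u+\delta v$ solves \eqref{ctrl} for $\Psi_n$ on $\R$, with a suitable control. By Lemma \ref{lem:entire}, $G(\bar u+\delta v)=0$ on $E$, and hence $Gv=0$ on $E$. So $\Psi^\delta$ shields $E$.

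Let $D_{n+1}=D_n\cup\{g_n\ne0\}$. By the choice of $\vartheta$ we may extend $\rho$ to $D_{n+1}\setminus D_n$ by
\[
1/\rho=\Theta_n'\big(\Theta_n^{-1}(\vartheta g_n)\big).
\]
Then $\Psi^\delta(\xi,s)\to s/\rho(\xi)$ as $\delta\to0$, for almost every $\xi\in D_{n+1}$ and all $s$. For $\xi\notin D_{n+1}$ we have $\Psi^\delta(\xi,s)=\Theta_n(\delta s)/\delta$. By the Arzel\`a--Ascoli theorem this converges, along a sequence $\delta\to0$, to some $\Theta_{n+1}(s)$ with $\Theta_{n+1}\in\mathcal B$. The pointwise limit $\Psi_{n+1}$ shields $E$. Setting $g_{n+1}=G(\rho g_n)$ completes the induction.

\medskip
\textbf{Step 3}: Conclusion.

Put $\rho=1$ outside $\bigcup_nD_n$. The operator $Kf=G(\rho f)$ is compact, self-adjoint and injective on $L^2(\Lambda,\rho\,d\xi)$, and $g_n=K^ng_0\ne0$. The closed span of $\{g_n:n\ge1\}$ is a non-zero invariant subspace of $K$, so it contains an eigenfunction $f$. Then $-\Delta f=\mu\rho f$ for some $\mu\in\R$, and $f=0$ on $E$ by \eqref{gn}. Proposition \ref{prop:ucp} (ii) gives $|E|=0$.
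\end{proof}

\section{Collapse of the attractor to a single point}\label{sec:main}

We now combine the frozen set of Section \ref{sec:frozen} with the results of Section \ref{sec:ucp}.

\begin{theorem}\label{thm:main}
Let $\Lambda\subset\R^d$ be bounded, open and connected, let $\Phi$ be continuous with $\Phi(0)=0$ and satisfy (A1)--(A3), and let $Q:U\to H$ be Hilbert--Schmidt. Let $A$ be the random attractor of \eqref{spme}.
\begin{enumerate}[(i)]
\item If $\Phi^{-1}(0)=\{0\}$, then $A$ is almost surely a single point.
\item If $Q\neq0$ and $\Phi$ satisfies Hypothesis \ref{hyp:Phi}, then $A$ is almost surely a single point.
\item If $Q$ satisfies Hypothesis \ref{hyp:Q}, then $A$ is almost surely a single point.
\item If $Q=0$ and $\Phi^{-1}(0)\ne\{0\}$, then $A$ contains the infinite dimensional convex set $\{x\in V:\Phi(x)=0\}$.
\end{enumerate}
In particular, under Hypothesis \ref{hyp:Phi} the attractor is a single point if and only if $Q\ne0$ or $\Phi^{-1}(0)=\{0\}$.
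\end{theorem}

\begin{proof}
The set in (iv) is bounded in $H$ and consists of fixed points. Since $A$ attracts it, it is contained in $A$.

For (i)--(iii) suppose that $\PP(\diam A>0)>0$. Take $M$ from Lemma \ref{lem:pair} and $E$ from Theorem \ref{thm:frozen}, so that $|E|>0$, and fix $x\in M$. In each case we derive a contradiction.

\medskip
(i) The assumption contradicts Theorem \ref{thm:frozen} (i).

\medskip
(ii) Choose $e\in U$ with $\psi=Qe\ne0$. The functions $\Phi_n(s)=R_n^{-p}\Phi(R_ns)$ and their limit $\Psi$ satisfy (A1)--(A3) with the same constants as $\Phi$.

\textbf{Case 1}: $p>1$. The function
\[
u_n(t)=R_n^{-1}\,T_{R_n^{1-p}t}(x+R_n\psi)
\]
solves $\dot u_n=\Delta\Phi_n(u_n)$ with $u_n(0)=\psi+x/R_n$. By Lemma \ref{lem:shift}, $x+R_n\psi\in M$. So Theorem \ref{thm:frozen} (ii), (iii) give $Gu_n(t)=Gx/R_n$ on $E$. By Lemma \ref{lem:stab}, the solution of $\dot u=\Delta\Psi(u)$, $u(0)=\psi$, satisfies $Gu(t)=0$ on $E$ for all $t\ge0$. This contradicts Theorem \ref{thm:power}.

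\textbf{Case 2}: $p=1$. Then $\Psi\in\mathcal B$ for some $\kappa$. Let $\alpha$ be a real-valued control and $k_n=R_n\alpha e$. The function $u_n(t)=R_n^{-1}u^{k_n}(t,0,x)$ solves $\dot u_n=\Delta\Phi_n(u_n)+\alpha\psi$ with $u_n(0)=x/R_n$. By Theorem \ref{thm:frozen} (iii), $Gu_n(t)=Gx/R_n$ on $E$. By Lemma \ref{lem:stab}, $\Psi$ shields $E$. This contradicts Theorem \ref{thm:lip}.

\medskip
(iii) Hypothesis \ref{hyp:Q} (a) contradicts Theorem \ref{thm:frozen} (ii). Assume Hypothesis \ref{hyp:Q} (b), with $\psi=Qe$. For $n\in\N$ consider the constant control $k\equiv ne$. By Proposition \ref{prop:brezis} (iii), $u^k(t,0,x)$ converges as $t\to\infty$ to some $y_n\in V$ with $\Phi(y_n)=nG\psi$. By Theorem \ref{thm:frozen} (iii), $Gy_n=Gx$ on $E$. Hence
\[
\langle y_n,G1_E\rangle=\int_EGx\,d\xi\qquad\text{for all }n .
\]
On the other hand, $y_n\ge\min\Phi^{-1}(0)$ on $\Lambda$, and $y_n\to\infty$ on the set $\{G\psi>0\}$, which has positive measure. Since $G1_E>0$, Fatou's lemma gives $\langle y_n,G1_E\rangle\to\infty$, a contradiction.
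\end{proof}

Because the flow is non-expansive, pullback attraction by a point implies almost sure attraction forward in time.

\begin{corollary}
In each of the cases (i)--(iii) of Theorem \ref{thm:main} write $A(\omega)=\{\eta(\omega)\}$. Then for every bounded $B\subset H$
\[
\lim_{t\to\infty}\ \sup_{x\in B}\|\varphi(t,\omega)x-\eta(\theta_t\omega)\|_H=0\qquad\PP\text{-a.s.}
\]
The law $\nu$ of $\eta$ is the unique invariant probability measure of the semigroup $P_tf(x)=\E f(X_t^x)$. For every $x\in H$ the law of $X^x_t$ converges weakly to $\nu$.
\end{corollary}

\begin{proof}
Denote the supremum by $r_t(\omega)$. Since $\eta(\theta_t\omega)=\varphi(t,\omega)\eta(\omega)$, it is almost surely non-increasing in $t$. It has the same law as $r_t(\theta_{-t}\omega)$, which tends to zero by attraction. Hence $r_t\to0$ almost surely.

For bounded continuous $f$, attraction also gives
\[
P_tf(x)=\E f(\varphi(t,\theta_{-t}\,\cdot)x)\to\int f\,d\nu .
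\]
Applying this to the bounded continuous function $P_sf$ shows that $\nu$ is invariant. Integrating it against any invariant probability measure shows that this measure equals $\nu$.
\end{proof}

\section{Concluding remarks on the remaining case}\label{sec:rem}

It is natural to ask whether \eqref{iff} holds under (A1)--(A3) alone. We have neither proved nor disproved this. By Theorem \ref{thm:main}, a counterexample would need all of the following:
\begin{itemize}
\item $\Phi$ vanishes on an interval;
\item $\Phi$ violates Hypothesis \ref{hyp:Phi}, as it does for instance if $\Phi(s)=s^3(2+\sin\log|s|)$ for large $|s|$;
\item $Q\ne0$, the potentials $G\psi$ with $\psi\in Q(U)\setminus\{0\}$ all change sign, and they all vanish on one set of positive measure.
\end{itemize}
By Remark \ref{rmk:generic}, such a counterexample would be destroyed by arbitrarily small rank one perturbations of $Q$. Sections \ref{sec:rigid} and \ref{sec:frozen} apply in this situation as well. What is missing is a counterpart of Theorems \ref{thm:power} and \ref{thm:lip} for general monotone limits $\Psi$.

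Connectedness of $\Lambda$ cannot be dropped from \eqref{iff}, since Theorem \ref{thm:main} (iv) applies to any component on which the noise vanishes. Finally, our argument is qualitative. In contrast to the results of \cite{BGLR,G} under \eqref{strong}, it gives no rate of attraction.

\end{document}
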